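\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\GF}{{\rm GF}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Reversible difference sets beyond the Hadamard parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(v,k,\lambda)$-difference set is reversible if it is closed under inversion, in which case it gives a partial difference set and a strongly regular Cayley graph. McFarland's conjecture predicts that, with one exception of order $4000$, nontrivial reversible difference sets in abelian groups have Hadamard parameters. Even in arbitrary groups, only finitely many other parameter sets appear to have been known. We prove that the conjecture has no analogue for metabelian groups. Every Spence parameter set is realized by a reversible difference set, in a Frobenius group of odd order whenever $v$ is odd, and so are infinitely many of the parameter sets of Davis--Jedwab and of Chen. In particular, for every prime $p$ there are infinitely many non-Hadamard reversible difference sets with $k-\lambda$ a power of $p$. As a consequence we obtain new infinite families of genuinely nonabelian partial difference sets, including strongly regular graphs with the previously open parameters $(320,88,24,24)$ and $(320,87,22,24)$.
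\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $v$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda)$-\textit{difference set} (DS) if each nonidentity element of $G$ has exactly $\lambda$ representations $gh^{-1}$ with $g,h\in D$. It is \textit{nontrivial} if $1<k<v-1$, \textit{Hadamard} if $v=4(k-\lambda)$, and \textit{reversible} if it is closed under inversion. If instead the number of representations is $\lambda$ for nonidentity elements inside $D$ and $\mu$ for those outside, then $D$ is a $(v,k,\lambda,\mu)$-\textit{partial difference set} (PDS). A PDS is \textit{regular} if it is closed under inversion and avoids the identity. Regular PDSs are the connection sets of Cayley graphs that are strongly regular graphs (SRGs), and a reversible DS becomes a regular PDS once the identity is discarded.

In abelian groups, reversibility is a severe restriction. Many reversible Hadamard DSs are known, but up to complementation the only other known parameters are $(4000,775,150)$, found by McFarland \cite{mcfarland}. \textit{McFarland's conjecture} asserts that there are no more; see \cite{ma-conj}, \cite[Section VI.14]{bjl} and \cite[Conjecture 4.4]{nilson-cameron}. It is also known that an abelian group containing a nontrivial reversible DS has even order.

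Much less is understood in nonabelian groups. Smith \cite{smith} found a reversible Hadamard DS of order $v=100$, and there are isolated non-Hadamard examples, such as those with parameters $(96,20,4)$ \cite{gmv}. The general theory has consisted mostly of obstructions. Ghinelli \cite{ghinelli} and Ott \cite{ott} studied the reversible DSs that would arise from generalized quadrangles of order $s$. Nelson and Swartz \cite{ns} extended Ott's character theoretic arguments to arbitrary PDSs, and they remark that DSs are expected to be reversible only in very limited circumstances \cite[Remark 3.5]{ns}. This raises the question of whether McFarland's conjecture survives, up to finitely many exceptions, in all finite groups. To our knowledge, no infinite family of nontrivial non-Hadamard reversible DSs has been recorded, nor any nontrivial example of odd order.

We answer this question in the negative. There are three classical families with $\gcd(v,k-\lambda)>1$ besides the Hadamard and McFarland families, due to Spence \cite{spence}, Davis and Jedwab \cite{davis-jedwab}, and Chen \cite{chen97,chen98}, and we show that each has infinitely many reversible members. For \textit{every} $d\ge2$ we construct a reversible DS with the \textit{Spence parameters}
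\begin{equation}\label{eq:spence}
\left(\frac{3^d(3^d-1)}{2},\ \frac{3^{d-1}(3^d+1)}{2},\ \frac{3^{d-1}(3^{d-1}+1)}{2}\right).
\end{equation}
When $d$ is odd, it lies in a Frobenius group of odd order. We also construct reversible DSs with the \textit{Chen parameters}
\begin{equation}\label{eq:chen}
\left(\frac{4q^{2d}(q^{2d}-1)}{q^2-1},\ q^{2d-1}\Bigl(\frac{2(q^{2d}-1)}{q+1}+1\Bigr),\ \frac{q^{2d-1}(q-1)(q^{2d-1}+1)}{q+1}\right),
\end{equation}
which for $q=2$ are the \textit{Davis--Jedwab parameters}. For odd $q$, we do this whenever $q$ is a power of $3$ or the square of a prime power and $\gcd(d,q^2-1)$ is a power of $2$ (Theorem \ref{thm:odd}). For even $q$, we do it whenever $q$ is $2$ or a power of $4$ and $d$ is a power of $2$ (Theorem \ref{thm:even}). All of the groups are metabelian. The parameters are Hadamard only for $d=2$ in \eqref{eq:spence} and $d=1$ in \eqref{eq:chen}.

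The resulting PDSs have \textit{genuinely nonabelian} parameters in the sense of \cite{pdss}, that is, no abelian group contains a PDS with the same parameters. One of them settles the open entry $(351,126,45,45)$ of \cite[Appendix C]{ns}. Graphs with Spence parameters were already known from orthogonal geometry \cite[Section 3.1]{bvm}, but in the other families we obtain new graphs. The smallest have parameters $(320,88,24,24)$ and $(320,87,22,24)$, both marked as open in Brouwer's tables \cite{tables}. Without asking for a regular group, we obtain SRGs for all $d$ and all $q$ covered by \cite{chen97,chen98}. None of the proofs uses a computer.

As in the work of McFarland, Spence, and Davis and Jedwab, our sets are assembled from pieces that lie in the cosets of an elementary abelian subgroup. By \cite[Theorem 3.12]{ns}, the part of the group whose order is coprime to $2(k-\lambda)$ cannot be central, and so we let it act as a subgroup of a Singer cycle. The closest precedent is due to Kabanov and Shalaginov \cite{ks}, who used hyperplanes and a Singer cycle to construct divisible design Cayley graphs in affine groups. In odd characteristic we combine that device with the building sets of \cite{davis-jedwab}. In characteristic $2$ the required building sets do not exist. There we use $4\times4$ arrays of partial spread sets \cite{dillon}, positioned by a new kind of starter, together with one exceptional configuration in $\GF(16)$.

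Section \ref{sect:prelims} collects background on reversible DSs and on characters of finite fields. Section \ref{sect:char} reduces the problem to a matrix identity and solves it in odd characteristic. Section \ref{sect:even} treats characteristic $2$. In Section \ref{sect:apps} we deduce the consequences for PDSs and SRGs and indicate what remains open.

\section{Preliminaries}\label{sect:prelims}

\subsection{Reversible difference sets and strongly regular graphs}

We identify a subset of $G$ with the sum of its elements in $\Z[G]$. An inverse-closed $k$-subset $D$ is a $(v,k,\lambda)$-DS precisely when
\begin{equation}\label{eq:square}
D^2=(k-\lambda)1+\lambda G.
\end{equation}
If $1\notin D$, then $D$ is a regular $(v,k,\lambda,\lambda)$-PDS. If $1\in D$, then expanding $(D-1)^2$ shows that $D-\{1\}$ is a regular $(v,k-1,\lambda-2,\lambda)$-PDS. If $z$ is a central involution of $G$, then $zD$ is again inverse closed and satisfies \eqref{eq:square}.

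The \textit{discriminant} of a $(v,k,\lambda,\mu)$-PDS is $\Delta=(\lambda-\mu)^2+4(k-\mu)$. Both PDSs above have discriminant $4(k-\lambda)$. We will use the following theorem of Ma \cite[Theorem 6.1]{ma}.

\begin{thm}\label{thm:ma}
If an abelian group contains a regular $(v,k,\lambda,\mu)$-PDS with $0<\mu<k$, then $v$ and $\Delta$ have the same prime divisors.
\end{thm}

\subsection{Some families of difference sets}

It is convenient to describe \eqref{eq:spence} and \eqref{eq:chen} together. Let $B_0$ be an elementary abelian $2$-group, written additively, and let $(Q,u_0,|B_0|)$ be $(3,1,1)$ for \eqref{eq:spence} and $(q^2,q,4)$ for \eqref{eq:chen}. Put
\begin{equation}\label{eq:rmu}
r=\frac{Q^d-1}{Q-1},\qquad m=Q^{d-1}\cdot\frac{Q-u_0}{2},\qquad u=Q^{d-1}u_0.
\end{equation}
In both families we then have
\begin{equation}\label{eq:params}
v=|B_0|\,r\,Q^d,\qquad k=|B_0|\,r\,m+u,\qquad k-\lambda=u^2.
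\end{equation}

For odd $q$ we need the following result of Turyn \cite{turyn}, Xia \cite{xia} and Chen \cite{chen97}; see also \cite[Section VI.14]{bjl}.

\begin{thm}\label{thm:hadamard}
If $q$ is a power of $3$ or the square of an odd prime power, then $(\GF(q^2),+)\times C_2^2$ contains a reversible $(4q^2,2q^2-q,q^2-q)$-DS.
\end{thm}

The next lemma is the familiar description of these sets in terms of building blocks (compare \cite{davis-jedwab}).

\begin{lem}\label{lem:oddblocks}
Let $(Q,u_0,|B_0|)$ be $(3,1,1)$, or $(q^2,q,4)$ with $q$ as in Theorem \ref{thm:hadamard}. Then $E=\GF(Q)$ has subsets $A_b=-A_b$, for $b\in B_0$, such that
\begin{itemize}
\item[(i)] $|A_0|=(Q+u_0)/2$, and $|A_b|=(Q-u_0)/2$ for $b\ne0$;
\item[(ii)] each nonprincipal additive character of $E$ takes the value $\pm u_0$ on exactly one $A_b$ and vanishes on the others.
\end{itemize}
\end{lem}

\begin{proof}
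If $Q=3$, take $A_0=\{1,-1\}$. Otherwise, let $\mathcal H\subset E\times B_0$ be the DS of Theorem \ref{thm:hadamard}, and put $A_b=\{a:(a,b)\in\mathcal H\}$. Reversibility gives $A_b=-A_b$, and by \eqref{eq:square} every nonprincipal character of $E\times B_0$ takes the value $\pm q$ on $\mathcal H$. For a character $\psi$ of $E$ we have
\[4\psi(A_b)=\sum_\beta\beta(b)\,(\psi\beta)(\mathcal H),\]
where $\beta$ runs over the characters of $B_0$.

If $\psi$ is nonprincipal, then $\psi(A_b)$ is an algebraic integer equal to $q/4$ times a sum of four signs. As $q$ is odd, it lies in $\{0,\pm q\}$. Parseval's identity gives $\sum_b\psi(A_b)^2=q^2$, and (ii) follows.

If $\psi$ is principal, we get $4|A_b|=2q^2-q+qS_b$, where $S_b$ is a sum of three signs and $\sum_bS_b=0$. Reduction modulo $4$ shows that $S_b\in\{-1,3\}$, so $S_b=3$ for exactly one $b$. After translating $\mathcal H$ by this element of $B_0$, we have (i).
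\end{proof}

\subsection{Characters of finite fields}

Let $F$ be a finite field of characteristic $p$. Its additive characters are
\[\chi_s(a)=\exp\bigl(2\pi i\,\Tr_{F/\GF(p)}(sa)/p\bigr),\qquad s\in F.\]
Thus $\chi_s(\kappa X)=\chi_{s\kappa}(X)$ for $X\subseteq F$ and $\kappa\in F^\times$. We write $\psi_\sigma$, $\sigma\in E$, for the corresponding characters of a subfield $E$. For $A\subseteq E$ and $s\in F^\times$, define
\[A[s]=\{a\in F:\Tr_{F/E}(sa)\in A\}.\]

\begin{lem}\label{lem:lift}
We have $\kappa\cdot A[s]=A[s/\kappa]$ for $\kappa\in F^\times$, and for $s'\in F$,
\[\chi_{s'}(A[s])=\begin{cases}(|F|/|E|)\,\psi_\sigma(A)&\text{if $s'=\sigma s$ with $\sigma\in E$,}\\0&\text{otherwise.}\end{cases}\]
\end{lem}

\begin{proof}
The first claim is immediate. The set $A[s]$ is a union of $|A|$ cosets of the kernel of $a\mapsto\Tr_{F/E}(sa)$. The characters that are principal on this kernel are the $\chi_{\sigma s}$ with $\sigma\in E$, and $\chi_{\sigma s}(a)=\psi_\sigma(\Tr_{F/E}(sa))$.
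\end{proof}

\section{The character approach}\label{sect:char}

Let $F$ be a finite field, let $K\le F^\times$, and let $B$ be an elementary abelian $2$-group. All of our examples lie in the metabelian group
\[G(F,K,B)=(F\rtimes K)\times B,\qquad (a,\kappa,b)(a',\kappa',b')=(a+\kappa a',\kappa\kappa',b+b').\]
In Subsection \ref{subsec:criterion} we give a criterion for a subset of this group to be a reversible DS, and in Subsection \ref{subsec:odd} we apply it to fields of odd order.

\subsection{A criterion that holds in any characteristic}\label{subsec:criterion}

To a family $(D_{\kappa,b})$ of subsets of $F$, indexed by $K\times B$, we attach the subset
\[D=\{(a,\kappa,b):a\in D_{\kappa,b}\}\]
of $G(F,K,B)$ and the matrix $M$, with rows and columns indexed by $F^\times\times B$, given by
\[M_{(s,b),(s',b')}=\begin{cases}\chi_s(D_{s'/s,\,b+b'})&\text{if }s'/s\in K,\\0&\text{otherwise.}\end{cases}\]

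\begin{defn}\label{def:system}
The family $(D_{\kappa,b})$ is an \textit{$(m,u)$-system} for $(F,K,B)$ if
\begin{itemize}
\item[(S1)] $D_{\kappa^{-1},b}=-\kappa^{-1}D_{\kappa,b}$ for all $\kappa$ and $b$;
\item[(S2)] $|D_{1,0}|=m+u$, and every other member has size $m$;
\item[(S3)] $M^2=u^2I$.
\end{itemize}
\end{defn}

Condition (S1) already implies that $M$ is Hermitian, since it gives
\[\chi_{s\kappa}(D_{\kappa^{-1},b})=\chi_{-s}(D_{\kappa,b})=\overline{\chi_s(D_{\kappa,b})}.\]

\begin{prop}\label{prop:criterion}
If $(D_{\kappa,b})$ is an $(m,u)$-system for $(F,K,B)$, then $D$ is a reversible DS in $G(F,K,B)$ with $k=|K||B|m+u$ and $k-\lambda=u^2$.
\end{prop}

\begin{proof}
The inverse of $(a,\kappa,b)$ is $(-\kappa^{-1}a,\kappa^{-1},b)$, so (S1) says that $D$ is inverse closed. The value of $k$ is given by (S2).

Let $C=K\times B$, and write $D^2=\sum_{\gamma\in C}Z_\gamma\gamma$ with $Z_\gamma$ in the group ring of $(F,+)$. For every $s\in F$,
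\[\chi_s(Z_\gamma)=\sum_{(\kappa\kappa',\,b+b')=\gamma}\chi_s(D_{\kappa,b})\,\chi_{s\kappa}(D_{\kappa',b'}).\]
Let $\delta_\gamma$ be $1$ if $\gamma$ is the identity of $C$, and $0$ otherwise. If $s\neq0$ and $\gamma=(\tau,c)$, the sum is the $\bigl((s,0),(s\tau,c)\bigr)$ entry of $M^2$, which is $u^2\delta_\gamma$ by (S3). If $s=0$, then by (S2) it is
\[m^2|C|+2mu+u^2\delta_\gamma.\]
Hence $Z_\gamma=u^2\delta_\gamma+\lambda F$, where $\lambda=(m^2|C|+2mu)/|F|$ does not depend on $\gamma$. Therefore $D^2=u^2+\lambda G$. The coefficient of the identity gives $k=u^2+\lambda$, and so \eqref{eq:square} holds.
\end{proof}

\subsection{Results that hold in odd characteristic}\label{subsec:odd}

If $|K|$ is odd, each $\kappa\in K$ has a unique square root $\sqrt\kappa$ in $K$. The idea is to choose $D_{\kappa,b}$ so that it joins $s/\sqrt\kappa$ to $s\sqrt\kappa$ in $M$, for $s$ in a fixed set.

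\begin{thm}\label{thm:odd}
\begin{itemize}
\item[(i)] For every $d\ge2$, there is a metabelian group containing a reversible DS with the Spence parameters \eqref{eq:spence}. If $d$ is odd, we may take the Frobenius group $C_3^d\rtimes C_{(3^d-1)/2}$, which has odd order.
\item[(ii)] Let $q$ be a power of $3$ or the square of an odd prime power, and suppose that $\gcd(d,q^2-1)$ has no odd prime divisor. Then there is a metabelian group containing a reversible DS with the Chen parameters \eqref{eq:chen}.
\end{itemize}
\end{thm}

\begin{proof}
Let $E=\GF(Q)$ and the sets $A_b$ be as in Lemma \ref{lem:oddblocks}, let $F=\GF(Q^d)$, and let $r,m,u$ be as in \eqref{eq:rmu}. Write $r=2^Nr'$ with $r'$ odd. Let $K$ be the subgroup of $F^\times$ of order $r'$, let $T=C_2^N$, and let $B=B_0\times T$. Then $|K||B|=|B_0|r$.

In both parts, $\gcd(d,Q-1)$ has no odd prime divisor. Since $r\equiv d\pmod{Q-1}$, it follows that $K\cap E^\times=1$. Hence $E^\times K$ has index $2^N$ in $F^\times$, and we choose coset representatives $\omega_t$, $t\in T$. Define
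\[D_{\kappa,(b,t)}=\begin{cases}(E-A_0)[\omega_t/\sqrt\kappa]&\text{if $b=0$ and $(\kappa,t)\ne(1,0)$,}\\ A_b[\omega_t/\sqrt\kappa]&\text{otherwise.}\end{cases}\]
If $A=-A$, then $-\kappa^{-1}A[\omega_t/\sqrt\kappa]=A[\omega_t\sqrt\kappa]$ by Lemma \ref{lem:lift}. This gives (S1). Condition (S2) follows from Lemma \ref{lem:oddblocks}(i).

Each $s\in F^\times$ has a unique expression $s=\sigma\omega_t/\sqrt\kappa$ with $\sigma\in E^\times$, $t\in T$ and $\kappa\in K$. Moreover, $\psi_\sigma(E-A_0)=-\psi_\sigma(A_0)$. By Lemmas \ref{lem:oddblocks}(ii) and \ref{lem:lift}, the character $\chi_s$ is therefore nonzero on exactly one member of the family, where it takes the value $\pm u$. So each row of $M$ has exactly one nonzero entry, equal to $\pm u$. As $M$ is Hermitian, $M/u$ is a symmetric signed permutation matrix, and (S3) holds.

Proposition \ref{prop:criterion} and \eqref{eq:params} now give the required DS. If $Q=3$ and $d$ is odd, then $r$ is odd and $B$ is trivial, so the group is $F\rtimes K$.
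\end{proof}

\begin{ex}\label{ex:351}
Let $F=\GF(27)$, let $K$ be its group of $13$ nonzero squares, and let $\Tr$ be the trace to $\GF(3)$. Then
\[D=\{(a,1):\Tr(a)\ne0\}\cup\{(ca,c^2):c\in K,\ c\neq1,\ \Tr(a)=0\}\]
is a reversible $(351,126,45)$-DS in $F\rtimes K$ that avoids the identity. It meets each of the $14$ nontrivial conjugacy classes in $9$ elements. These are the intersection sizes computed in \cite[Appendix C]{ns} for a putative $(351,126,45,45)$-PDS, whose existence was left open there.
\end{ex}

\section{Constructions in characteristic two}\label{sect:even}

Lemma \ref{lem:oddblocks} has no analogue for even $q$. Indeed, by Parseval's identity, each $A_b$ would be nonzero under exactly $(q^2-1)/4$ nonprincipal characters. We will instead arrange for most of $M$ to consist of $8\times8$ blocks built from Hadamard matrices. Subsection \ref{subsec:arrays} provides these blocks, and Subsection \ref{subsec:starters} determines where to put them. When $q=2$ we have $r\equiv5\pmod8$ for $d\ge2$, and so we also need the exceptional piece constructed in Subsection \ref{subsec:320}. Throughout this section, $B=C_2^2=\{00,01,10,11\}$.

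\subsection{Arrays of partial spread sets}\label{subsec:arrays}

\begin{lem}\label{lem:evenblocks}
Let $q\ge2$ be a power of $2$, let $Q=q^2$, and let $E=\GF(Q)$. There are subsets $A_b$, for $b\in B$, and $A_{ij}$, for $1\le i,j\le4$, of $E$ such that
\begin{itemize}
\item[(i)] $A_0$ has size $(Q+q)/2$ and contains $0$, while all the other sets have size $(Q-q)/2$ and do not contain $0$;
\item[(ii)] for each nonprincipal character $\psi$ of $E$, each of the $4\times4$ matrices $\bigl(\psi(A_{b+b'})\bigr)$ and $\bigl(\psi(A_{ij})\bigr)$ is $q$ times a real orthogonal matrix.
\end{itemize}
\end{lem}

\begin{proof}
Let $L_0,\dots,L_q$ be the one-dimensional $\GF(q)$-subspaces of $E$. Each nonprincipal $\psi$ is principal on exactly one of them, say $L_{\ell(\psi)}$. Let $e=(e_0,\dots,e_q)$ be a vector of signs whose sum $\epsilon$ is $\pm1$. The function $\sum_\ell e_\ell\mathbf 1_{L_\ell}$ takes only the values $\pm1$, and its value at $0$ is $\epsilon$. Let $A(e)$ be the set on which it equals $-1$. Then
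\[|A(e)|=\frac{Q-\epsilon q}{2},\qquad\psi(A(e))=-\frac q2\,e_{\ell(\psi)}.\]

Put $h(0)=-1$ and $h(b)=1$ for $b\neq0$. Let $A_b=A(e)$, where $e_\ell=(-1)^\ell h(b)$. Here $\epsilon=h(b)$, and $\bigl(\psi(A_{b+b'})\bigr)=\pm\frac q2(J-2I)$, where $J$ is the all-ones matrix. Since $J-2I$ is a Hadamard matrix of order $4$, these sets have the required properties.

Next, let $H$ be a Hadamard matrix of order $4$ with $H+H^{\mathsf T}=2I$; for instance, take the rows to be $({+}{+}{+}{+})$, $({-}{+}{+}{-})$, $({-}{-}{+}{+})$, $({-}{+}{-}{+})$. Put
\[H_0=J-2I,\qquad H_1=H,\qquad H_2=H^{\mathsf T},\qquad H_\ell=(-1)^\ell H_0\quad(3\le\ell\le q).\]
These are Hadamard matrices, and their sum is $J$. Let $A_{ij}=A(e)$, where $e_\ell$ is the $(i,j)$ entry of $H_\ell$. Then $\epsilon=1$ and $\bigl(\psi(A_{ij})\bigr)=-\frac q2H_{\ell(\psi)}$.
\end{proof}

\subsection{Labelled starters}\label{subsec:starters}

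In this subsection only, the group $K$ is written additively.

\begin{defn}
Let $K$ be an abelian group of odd order, and let $U\le K$. A \textit{labelled starter} for $(K,U)$ consists of a partition of $K-U$ into \textit{cells} $X\cup Y$ with $|X|=|Y|=4$, together with a function $\pi:K-U\to B$, such that the pairs
\[\bigl(\pm(y-x),\ \pi(x)+\pi(y)\bigr),\qquad x\in X,\ y\in Y,\]
taken over all cells, list each element of $(K-U)\times B$ exactly once. We call $\{x,y\}$ an \textit{edge} and $\pi(x)+\pi(y)$ its \textit{label}.
\end{defn}

Our cells will be cosets of a multiplicative subgroup, as in Wilson's construction of difference families \cite{wilson}. The labels are then found by solving an equation in a modular group algebra.

\begin{lem}\label{lem:prime}
If $\ell\equiv1\pmod8$ is prime, then $(\Z/\ell\Z,0)$ has a labelled starter.
\end{lem}

\begin{proof}
Let $\rho\in\GF(\ell)^\times$ have order $8$. For each coset $a\langle\rho\rangle$, with a fixed representative $a$, take the cell
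\[X=\{a,a\rho^2,a\rho^4,a\rho^6\},\qquad Y=\rho X.\]
Each edge can be written in exactly one way as $\{z,\rho z\}$ or $\{z,\rho^3z\}$ with $z\in\GF(\ell)^\times$. Put $\nu=1+\rho+\rho^2=(\rho^3-1)/(\rho-1)$, which is nonzero. Given $\delta\ne0$, let $z=\delta/(\rho^3-1)$. Exactly four edges have difference $\pm\delta$, namely
\begin{equation}\label{eq:four}
\pm\{\nu z,\rho\nu z\}\qquad\text{and}\qquad\pm\{z,\rho^3z\}.
\end{equation}
We must choose $\pi=(\pi_1,\pi_2)$, with values in $\GF(2)^2$, so that their labels are distinct.

In each cell, let $\pi_1$ equal $1$ at $a$ and $a\rho^2$, and $0$ elsewhere. Since $\rho^4=-1$, the sum $\pi_1(z)+\pi_1(-z)$ is $1$ on $X$ and $0$ on $Y$. Hence the labels of an edge and of its negative differ in the first coordinate.

We claim that there is a function $f:\GF(\ell)^\times\to\GF(2)$ with $f(-z)=f(z)$ and
\begin{equation}\label{eq:f}
f(\nu z)+f(z)+f(\rho z)+f(\rho^2z)=1\qquad\text{for all }z.
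\end{equation}
Let $\Gamma$ be the quotient of $\GF(\ell)^\times$ by the subgroup generated by $-1$ and the elements of odd order. This is a cyclic $2$-group in which $\rho$ has order $4$. In the group algebra $\GF(2)[\Gamma]$, the element
\[\xi=\nu^{-1}+1+\rho^{-1}+\rho^{-2}\]
is nonzero, because its last three terms are distinct. This algebra is isomorphic to $\GF(2)[x]/(x-1)^{|\Gamma|}$, so each of its nonzero ideals contains $(x-1)^{|\Gamma|-1}=\sum_{\gamma\in\Gamma}\gamma$. Thus $\xi f=\sum_\gamma\gamma$ for some $f\in\GF(2)[\Gamma]$. Viewing $f$ as a function on $\GF(\ell)^\times$ and comparing coefficients, we obtain \eqref{eq:f}.

As $f(-z)=f(z)$, the sum of $f$ over each cell is $0$. We may therefore choose $\pi_2$ with $\pi_2(z)+\pi_2(\rho z)=f(z)$ for all $z$. The first two edges in \eqref{eq:four} then both have second coordinate $f(\nu z)$, and the last two both have second coordinate $f(z)+f(\rho z)+f(\rho^2z)$. These values differ by \eqref{eq:f}, so the four labels are distinct.
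\end{proof}

\begin{prop}\label{prop:starter}
Let $K$ be an abelian group of odd order, and let $U\le K$. If every prime divisor of $|K:U|$ is congruent to $1$ modulo $8$, then $(K,U)$ has a labelled starter.
\end{prop}

\begin{proof}
If $U\le U'\le K$, the union of labelled starters for $(U',U)$ and $(K,U')$ is one for $(K,U)$. So we may assume that $|K:U|$ is prime. Take a labelled starter for $(K/U,0)$ from Lemma \ref{lem:prime}, and pull its function $\pi$ back to $K-U$. For each of its cells $X\cup Y$, choose sets of representatives $\tilde X,\tilde Y\subset K$, and take the cells
\[(\tilde X-h)\cup(\tilde Y+h),\qquad h\in U.\]
These partition $K-U$. An edge $\{x,y\}$ gives rise to $|U|$ edges with the same label and with differences $\tilde y-\tilde x+2h$. Since $|U|$ is odd, these differences run once through the coset $y-x$.
\end{proof}

\subsection{A reversible $(320,88,24)$-difference set}\label{subsec:320}

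Let $F=\GF(16)$, let $\zeta\in F^\times$ have order $5$, and let $K=\langle\zeta\rangle$. Put $w=\zeta+\zeta^{-1}$. Then $w^2=\zeta^2+\zeta^{-2}$ and $1+w+w^2=0$, and the elements of $F^\times$ are the $w^i\zeta^j$ with $0\le i\le2$ and $0\le j\le4$. For distinct $x,y\in F^\times$, let
\[P^+(x,y)=\{a:\chi_x(a)=\chi_y(a)=1\},\qquad P^-(x,y)=\{a:\chi_x(a)=\chi_y(a)=-1\}.\]
Both sets have size $4$. The characters $\chi_x,\chi_y,\chi_{x+y}$ take the values $4,4,4$ on $P^+(x,y)$ and $-4,-4,4$ on $P^-(x,y)$. All other nonprincipal characters vanish on both sets. Define $P_{\kappa,b}$ by the following table, and put $D_{\kappa,b}=\sqrt\kappa\,P_{\kappa,b}$.
\[
\begin{array}{c|cc|cc}
\kappa&b=00&b=01&b=10&b=11\\ \hline
1&F-P^-(1,w)&P^+(1,w)&P^-(1,w)&P^+(1,w)\\
\zeta^{\pm1}&P^+(\zeta,\zeta^{-1})&P^+(\zeta,\zeta^{-1})&P^-(1,w)&P^+(1,w)\\
\zeta^{\pm2}&P^-(w^2\zeta^2,w^2\zeta^{-2})&P^+(w^2\zeta^2,w^2\zeta^{-2})&P^-(1,w)&P^+(1,w)
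\end{array}
\]

\begin{prop}\label{prop:320}
The family $(D_{\kappa,b})$ is a $(4,8)$-system for $(F,K,B)$. Hence $(C_2^4\rtimes C_5)\times C_2^2$ contains a reversible $(320,88,24)$-DS.
\end{prop}

\begin{proof}
Condition (S1) holds because $P_{\kappa^{-1},b}=P_{\kappa,b}$, and (S2) is clear. The matrix $M$ is similar to the direct sum, over the characters $\beta$ of $B$, of real symmetric matrices $M_\beta$ indexed by $F^\times$. For $c\in F^\times$ and $\kappa\in K$, the $(c/\sqrt\kappa,\,c\sqrt\kappa)$ entry of $M_\beta$ is
\begin{equation}\label{eq:entry}
\sum_{b\in B}\beta(b)\,\chi_c(P_{\kappa,b}),
\end{equation}
and all other entries are zero. It suffices to show that each row of $M_\beta$ has exactly one nonzero entry, equal to $\pm8$.

Split each row of the table into two pairs, according to whether $b\in\{00,01\}$ or $b\in\{10,11\}$. On the two sets in a pair, $\chi_c$ either vanishes on both, or takes equal values $\pm4$, or takes opposite values $\pm4$. The pair contributes $\pm8$ to \eqref{eq:entry} if the values are equal and $\beta(01)=1$, or if they are opposite and $\beta(01)=-1$. Otherwise it contributes $0$. Using $\zeta+\zeta^{-1}=w$ and $w^2\zeta^2+w^2\zeta^{-2}=w$, we find that the contributing $c$ are as follows, with a semicolon separating the two pairs.
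\[
\begin{array}{c|l|l}
\kappa&\text{equal values}&\text{opposite values}\\ \hline
1&1,\ w\,;\ \ w^2&w^2\,;\ \ 1,\ w\\
\zeta^{\pm1}&\zeta,\ \zeta^{-1},\ w\,;\ \ w^2&\text{none}\,;\ \ 1,\ w\\
\zeta^{\pm2}&w\,;\ \ w^2&w^2\zeta^2,\ w^2\zeta^{-2}\,;\ \ 1,\ w
\end{array}
\]
The row index $c/\sqrt\kappa$ is $c\zeta^{\pm2}$ when $\kappa=\zeta^{\pm1}$, and $c\zeta^{\mp1}$ when $\kappa=\zeta^{\pm2}$. So the contributions fall in the following rows.
\[
\begin{array}{c|l|l}
\kappa&\beta(01)=1&\beta(01)=-1\\ \hline
1&1,\ w,\ w^2&1,\ w,\ w^2\\
\zeta^{\pm1}&\zeta^{\pm1},\ \zeta^{\pm2},\ w\zeta^{\pm2},\ w^2\zeta^{\pm2}&\zeta^{\pm2},\ w\zeta^{\pm2}\\
\zeta^{\pm2}&w\zeta^{\pm1},\ w^2\zeta^{\pm1}&w^2\zeta^{\pm1},\ w^2\zeta^{\pm2},\ \zeta^{\pm1},\ w\zeta^{\pm1}
\end{array}
\]
Each of the two columns lists every element of $F^\times$ exactly once. This proves (S3), and Proposition \ref{prop:criterion} gives the last claim.
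\end{proof}

\subsection{The infinite families}

\begin{thm}\label{thm:even}
Let $q$ be $2$ or a power of $4$, and let $d\ge2$ be a power of $2$. Let $F=\GF(q^{2d})$, and let $K$ be the subgroup of $F^\times$ of order $(q^{2d}-1)/(q^2-1)$. Then $(F\rtimes K)\times C_2^2$ contains a reversible DS with the parameters \eqref{eq:chen}.
\end{thm}

\begin{proof}
Let $Q=q^2$ and $E=\GF(Q)$, and let $r=|K|$, $m$ and $u$ be as in \eqref{eq:rmu}. Since $\gcd(r,Q-1)=\gcd(d,Q-1)=1$, we have $F^\times=E^\times\times K$. Let $F_0$ be the subfield $\GF(16)$ if $q=2$, and let $F_0=E$ otherwise. Put $U=K\cap F_0$, so that $F_0^\times=E^\times\times U$, and put $n_0=|F|/|F_0|$.

There is an $(m/n_0,u/n_0)$-system $(D^0_{\kappa,b})$ for $(F_0,U,B)$. If $q=2$, this is Proposition \ref{prop:320}. Otherwise $U=1$, and we take $D^0_{1,b}=A_b$ from Lemma \ref{lem:evenblocks}. Let $M^0$ be the matrix of this system.

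Now $r$ is the product of the numbers $Q^j+1$ for $j=1,2,4,\dots,d/2$. Apart from the factor $5=|U|$ when $q=2$, each of these is odd and has the form $y^4+1$, so its prime divisors are congruent to $1$ modulo $8$. By Proposition \ref{prop:starter}, the multiplicative pair $(K,U)$ has a labelled starter, with function $\pi$.

For $\kappa\in U$, define
\[D_{\kappa,b}=\{a\in F:\Tr_{F/F_0}(a)\in D^0_{\kappa,b}\}.\]
For each cell $\{x_1,\dots,x_4\}\cup\{y_1,\dots,y_4\}$ and all $i,j$, put $b=\pi(x_i)+\pi(y_j)$ and define
\[D_{y_j/x_i,\,b}=A_{ij}[x_i],\qquad D_{x_i/y_j,\,b}=A_{ij}[y_j],\]
where the $A_{ij}\subset E$ come from Lemma \ref{lem:evenblocks}. By the definition of a labelled starter, this assigns exactly one set to each element of $K\times B$.

Condition (S1) is inherited from $(D^0_{\kappa,b})$ when $\kappa\in U$. For the other $\kappa$ it holds because $(x_i/y_j)\cdot A_{ij}[x_i]=A_{ij}[y_j]$. Condition (S2) follows from the sizes of the $D^0_{\kappa,b}$ and the $A_{ij}$.

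To prove (S3), write $s\in F^\times$ as $\sigma z$ with $\sigma\in E^\times$ and $z\in K$, and apply Lemma \ref{lem:lift}. If $z\in U$, then $\chi_s$ vanishes on every $D_{\kappa,b}$ with $\kappa\notin U$. Thus the indices in $F_0^\times\times B$ form a diagonal block of $M$, and this block is $n_0M^0$, whose square is $u^2I$.

If $z=x_i$ lies in a cell, then $\chi_s$ can be nonzero only on the four members $D_{y_j/x_i,\,\pi(x_i)+\pi(y_j)}$, where it takes the values $Q^{d-1}\psi_\sigma(A_{ij})$. The case $z=y_j$ is symmetric. Hence, for each cell $X\cup Y$, each $\sigma\in E^\times$ and each $c\in B$, the eight indices $(\sigma z,\,c+\pi(z))$ with $z\in X\cup Y$ form a diagonal block of $M$ equal to
\[Q^{d-1}\begin{pmatrix}0&N\\N^{\mathsf T}&0\end{pmatrix},\qquad N=\bigl(\psi_\sigma(A_{ij})\bigr).\]
By Lemma \ref{lem:evenblocks}(ii), its square is $(Q^{d-1}q)^2I=u^2I$. These blocks account for all remaining indices, so (S3) holds. Proposition \ref{prop:criterion} and \eqref{eq:params} complete the proof.
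\end{proof}

\section{Applications}\label{sect:apps}

\subsection{Genuinely nonabelian partial difference sets}

\begin{cor}
There are infinitely many non-Hadamard parameter sets of reversible DSs in metabelian groups of odd order. Moreover, for every prime $p$, there are infinitely many non-Hadamard parameter sets of reversible DSs in metabelian groups with $k-\lambda$ a power of $p$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm:odd}(i) with $d$ odd. For the second, take $q=p^2$, let $d\ge2$ be a power of $2$, and apply Theorem \ref{thm:odd}(ii) or Theorem \ref{thm:even}.
\end{proof}

\begin{cor}\label{cor:pds}
Let $(v,k,\lambda)$ be a non-Hadamard parameter set from Theorem \ref{thm:odd} or Theorem \ref{thm:even}. The corresponding group contains a regular $(v,k,\lambda,\lambda)$-PDS and, if $v$ is even, also a regular $(v,k-1,\lambda-2,\lambda)$-PDS. No abelian group contains a regular PDS with either set of parameters.
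\end{cor}

\begin{proof}
If $v$ is odd, then $D_{1,0}$ is the complement of a hyperplane of $F$, so $1\notin D$. If $v$ is even, then $B\ne0$, and it suffices to find $z\in B$ such that $0$ lies in exactly one of $D_{1,0}$ and $D_{1,z}$. Indeed, $z$ is then a central involution, and exactly one of $D$ and $zD$ contains the identity. In odd characteristic any $z\neq0$ will do, since the two sets are closed under negation and their sizes differ by the odd number $u$. In characteristic $2$ we take $z=10$, by Lemma \ref{lem:evenblocks}(i) and the table in Subsection \ref{subsec:320}.

Both PDSs have $\Delta=4u^2$, and $r$ is a divisor of $v$ that is coprime to $u$. By Theorem \ref{thm:ma}, it remains to check that $r$ has an odd prime divisor. If $d$ is odd or $Q$ is even, then $r>1$ is odd. If $d$ is even and $Q$ is an odd square, then $r$ is divisible by the odd number $(Q+1)/2>1$. If $Q=3$ and $d=2j\ge4$, then $2r=(3^j-1)(3^j+1)$, and these two factors are not both powers of $2$.
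\end{proof}

Taking $q=d=2$ settles two open entries of \cite{tables}.

\begin{cor}
There exist strongly regular Cayley graphs with parameters $(320,88,24,24)$ and $(320,87,22,24)$.
\end{cor}

\subsection{Strongly regular graphs for the remaining parameters}

The restrictions on $d$ in Theorems \ref{thm:odd} and \ref{thm:even} come from the regular group. If we only want graphs, we can place the same sets according to a symmetric Latin square, following Wallis \cite{wallis} and Fon-Der-Flaass \cite{fdf}.

\begin{prop}\label{prop:graphs}
Let $q$ be a power of $2$, a power of $3$, or the square of an odd prime power. Let $d\ge1$, and let $(v,k,\lambda)$ be given by \eqref{eq:chen}. Then there exist SRGs with parameters $(v,k,\lambda,\lambda)$ and $(v,k-1,\lambda-2,\lambda)$.
\end{prop}

\begin{proof}
Let $Q=q^2$, $E=\GF(Q)$, $F=\GF(Q^d)$ and $B=C_2^2$, and let $r,m,u$ be as in \eqref{eq:rmu}. For even $q$, take the sets of Lemma \ref{lem:evenblocks}, and index the array $(A_{ij})$ by $B\times B$. For odd $q$, take the sets $A_b$ of Lemma \ref{lem:oddblocks}, and put $A_{b,b}=E-A_0$ and $A_{b,c}=A_{b+c}$ for $b\ne c$. In both cases, all the sets are closed under negation and satisfy the size conditions and part (ii) of Lemma \ref{lem:evenblocks}. Also, for $z\ne0$, exactly one of $A_0$ and $A_z$ contains $0$; for odd $q$ this is because their sizes have opposite parity.

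Choose representatives $\omega_h$, $h\in\Z/r\Z$, for the cosets of $E^\times$ in $F^\times$. Fix a linear order on $\Z/r\Z$ and an element $z\in B$. Define a symmetric $(0,1)$-matrix $\mathcal A$, indexed by $\Z/r\Z\times B\times F$, by placing a $1$ in position $\bigl((i,b,a),(j,c,a')\bigr)$ exactly when $\Tr_{F/E}\bigl(\omega_{i+j}(a-a')\bigr)$ lies in
\[A_{b,c}\ \ (\text{if }i<j),\qquad A_{c,b}\ \ (\text{if }i>j),\qquad A_{b+c+z}\ \ (\text{if }i=j).\]
This matrix commutes with translation by $F$, so it decomposes into symmetric matrices $\mathcal A_s$, indexed by $\Z/r\Z\times B$, one for each character $\chi_s$.

Suppose that $s\in E^\times\omega_h$. By Lemma \ref{lem:lift}, the $4\times4$ block of $\mathcal A_s$ in position $(i,j)$ is $u$ times an orthogonal matrix if $i+j=h$, and is zero otherwise. Thus $\mathcal A_s^2=u^2I$. For $s=0$ we have $\mathcal A_0=mJ+uP$, where $P$ is the permutation matrix of $(i,b)\mapsto(i,b+z)$. Thus $\mathcal A_0^2-u^2I$ is a multiple of $J$.

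It follows that $\mathcal A$ has row sums $4rm+u=k$ and that $\mathcal A^2=u^2I+\lambda J$. The diagonal of $\mathcal A$ is constant, and it equals $1$ precisely when $0\in A_z$. Both values occur as $z$ varies, so $\mathcal A$ and $\mathcal A-I$, respectively, are adjacency matrices of the required graphs.
\end{proof}

\begin{rem}
Our results do not bear on McFarland's conjecture itself, which concerns abelian groups. We do not know whether every parameter set in Proposition \ref{prop:graphs} belongs to a reversible DS; the smallest case not covered here is $(5376,1376,352)$, where $q=2$ and $d=3$. We also do not know whether the McFarland family \cite{mcfarland} has infinitely many non-Hadamard members that are reversible in some group.
\end{rem}

\end{document}
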